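\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs,mathtools}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{times}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notat}[thm]{Notation}
\newtheorem{ctn}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\msW}{\mathscr{W}}
\newcommand{\msU}{\mathscr{U}}
\newcommand{\msG}{\mathscr{G}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\inv}{inv}
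\DeclareMathOperator{\shap}{sh}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\GL}{\textup{GL}}
\newcommand{\Fr}{\textup{Fr}}
\newcommand{\Ver}{\textup{Ver}}
\newcommand{\CTP}{\textup{CTP}}
\newcommand{\SMod}{\textup{SMod}}
\newcommand{\SGrp}{\textup{SGrp}}
\newcommand{\isoarrow}{\xrightarrow{\,\,\sim\,\,}}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\begin{document}
\title[Field change for finite group schemes]{Field change for the Cassels--Tate pairing of finite group schemes and a universal property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morgan and Smith proved that their Cassels--Tate pairing, defined for finite Galois modules of order prime to the characteristic, is preserved by restriction of scalars along a separable extension of global fields. We remove both hypotheses, constructing the pairing for all finite commutative group schemes and proving its invariance under every finite extension. We then show that the pairing has a universal property. As a consequence, any exact functor that acts on Selmer groups and dual Selmer groups multiplies the pairing by a constant.
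\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We have two goals in this paper. The first is to remove the hypotheses from the field change theorem of Morgan and Smith \cite[Theorem 1.1]{MS22}. In \cite{MS21}, they attach a Cassels--Tate pairing to each short exact sequence in a category $\SMod_F$ of finite Galois modules with local conditions over a global field $F$. In \cite{MS22}, they show that this pairing is unchanged by restriction of scalars. In characteristic $p$, the modules must have order prime to $p$ and the extension must be separable. This leaves out $p$-descent on abelian varieties and the $p$-parts of class groups. The restrictions are built into the proof, which is a calculation with Galois cochains.

The second goal is to find out how much of the theorem is special to restriction of scalars. We will see that, up to a constant, it holds for every exact functor for which it can be stated. This part of our work appears to be new even over number fields.

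\subsection{The Cassels--Tate pairing in arbitrary field extensions}
Given a global field $F$, take $\SGrp_F$ to be the category of pairs $(M,\msW)$, where $M$ is any finite commutative group scheme over $F$ and $\msW$ is a compact open subgroup of the adelic flat cohomology group $H^1(\Ad_F,M)$. Selmer groups, duals, and exact sequences are defined as they are for $\SMod_F$; see Section \ref{ssec:category}. The objects of order indivisible by the characteristic form the full subcategory $\SMod_F$, so the two categories coincide for number fields.

Before changing the field, we need a pairing on the larger category.

\begin{thm}\label{thm:pairing}
For every exact sequence
\begin{equation}\label{eq:E}
E=\big[0\to M_1\xrightarrow{\,\,\iota\,\,}M\xrightarrow{\,\,\pi\,\,}M_2\to0\big]
\end{equation}
in $\SGrp_F$, there is a bilinear pairing
\[\CTP_E\colon \Sel M_2\times\Sel M_1^\vee\to\QQ/\Z.\]
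These pairings have the following properties.
\begin{enumerate}
\item \textup{(Naturality)} Given a morphism $(f_1,f,f_2)\colon E\to E'$ of exact sequences, we have $\CTP_E(\phi,f_1^\vee\psi')=\CTP_{E'}(f_2\phi,\psi')$.
\item \textup{(Duality)} We have $\CTP_E(\phi,\psi)=\CTP_{E^\vee}(\psi,\phi)$.
\item The left and right kernels of $\CTP_E$ are $\pi(\Sel M)$ and $\iota^\vee(\Sel M^\vee)$.
\item For $E$ in $\SMod_F$, the pairing is the one defined in \cite{MS21}.
\end{enumerate}
\end{thm}

Morgan and Smith suggested in \cite[Remark 3.4]{MS21} that such an extension could be obtained by the methods of Nekov\'a\v{r} \cite{Nek06}, and deferred it to a later paper that, to our knowledge, has not appeared. For the $2$-torsion of an ordinary elliptic curve in characteristic $2$, a pairing of this kind goes back to Kramer \cite{Kra77}; it was recently expressed in flat cohomology by Shukla \cite{Shu26}.

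Our construction uses no cochains and no resolutions. When $\phi$ lifts to $H^1(F,M)$, there is a classical formula for the pairing as a sum of local terms; see \cite{Cas62} and the proof of \cite[I.6.9]{Mil06}. We show that one can always reach this case by enlarging $M_1$, and we take the resulting formula as the definition.

Now take $K/F$ to be any finite extension. If it is inseparable, the Weil restriction of a finite group scheme need not be finite. We use instead the Weil restriction along the embedding $a\mapsto a^{1/q}$ of $F$ in $K$, where $q$ is the inseparable degree. This gives an exact functor
\[\Ind_{K/F}\colon\SGrp_K\to\SGrp_F\]
extending the functor of \cite{MS22}, along with natural isomorphisms
\[\shap\colon\Sel_KM\isoarrow\Sel_F\Ind_{K/F}M\quad\text{and}\quad t\colon\Ind_{K/F}M^\vee\isoarrow(\Ind_{K/F}M)^\vee.\]

\begin{thm}\label{thm:fields_intro}
For every finite extension $K/F$ of global fields and every exact sequence $E$ in $\SGrp_K$, we have
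\[\CTP_{\Ind_{K/F}E}(\shap\phi,\,t\shap\psi)=\CTP_E(\phi,\psi)\]
for all $\phi$ in $\Sel_KM_2$ and $\psi$ in $\Sel_KM_1^\vee$.
\end{thm}

The version we prove, Theorem \ref{thm:fields}, also places no hypothesis on the local conditions. It implies that restriction and corestriction are adjoint for every finite extension (Corollary \ref{cor:cor}), which extends \cite[Corollary 4.9]{MS22}. For abelian varieties, we identify our pairing with the one defined using homogeneous spaces, including on $p$-primary parts. The adjunction, first proved by Fisher for elliptic curves over number fields \cite{Fis03}, therefore holds for all abelian varieties and all finite extensions of global fields.

\subsection{Results on exact functors}
In the next theorem, the two global fields need not be related, and the functor is not assumed to respect duality or localization.

\begin{thm}\label{thm:functors}
Take $K$ and $F$ to be global fields, take $\Phi\colon\SGrp_K\to\SGrp_F$ to be an additive functor that preserves short exact sequences, and take $a\colon\Sel_KM\to\Sel_F\Phi M$ to be a homomorphism natural in $M$.
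\begin{enumerate}
\item There is a unique natural homomorphism $a^\dagger\colon\Sel_F(\Phi M)^\vee\to\Sel_KM^\vee$ such that
\[\CTP_{\Phi E}(a\phi,\xi)=\CTP_E(\phi,a^\dagger\xi)\quad\text{for all }E,\ \phi,\ \xi.\]
\item Given any natural homomorphism $b\colon\Sel_KM^\vee\to\Sel_F(\Phi M)^\vee$, there is a unique $d$ in $\widehat\Z$ such that
\[\CTP_{\Phi E}(a\phi,b\psi)=d\cdot\CTP_E(\phi,\psi)\quad\text{for all }E,\ \phi,\ \psi.\]
If $a$ and $b$ are isomorphisms, then $d$ is a unit.
\end{enumerate}
\end{thm}

In these terms, Theorem \ref{thm:fields_intro} says that the constant attached to $(\Ind_{K/F},\shap,t\shap)$ is $1$.

For the first part, we show that the Pontryagin dual of $\Sel M^\vee$ is the first right satellite of the functor $\Sel$, and that the Cassels--Tate pairing is the connecting map (Proposition \ref{prop:universal}). This is an intrinsic description of the pairing in the spirit of the one proposed in \cite[Section 4.5]{MS22}.

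The second part rests on the following result. By a \emph{triple} over $F$, we mean a tuple $(E,\phi,\psi)$ with $E$ as in \eqref{eq:E}, $\phi$ in $\Sel M_2$, and $\psi$ in $\Sel M_1^\vee$. We write $\sim$ for the equivalence relation on triples generated by
\begin{equation}\label{eq:equiv}
(E,\phi,f_1^\vee\psi')\sim(E',f_2\phi,\psi')
\end{equation}
for all morphisms $(f_1,f,f_2)\colon E\to E'$.

\begin{thm}\label{thm:complete}
The Cassels--Tate pairing induces a bijection from the set of equivalence classes of triples over $F$ to $\QQ/\Z$. Any family of bilinear pairings
\[B_E\colon\Sel M_2\times\Sel M_1^\vee\to\QQ/\Z\]
that satisfies naturality equals $d\cdot\CTP$ for a unique $d$ in $\widehat\Z$.
\end{thm}

So every equality between two values of the pairing over $F$ follows from naturality alone.

\subsection{Layout of the paper}
Section \ref{sec:notation} fixes notation and states the duality theorems we use. Section \ref{sec:lifting} proves the lifting result on which everything else depends. We construct the pairing in Section \ref{sec:pairing} and change the field in Section \ref{sec:fields}. Theorems \ref{thm:functors} and \ref{thm:complete} are proved in Section \ref{sec:universal}, and Section \ref{sec:abelian} treats abelian varieties.

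\section{Notation and review of flat duality}\label{sec:notation}
\subsection{Conventions}
We write $F^s$ for a separable closure of the global field $F$, and $G_F$ for its Galois group. An \emph{$F$-group} is a finite commutative group scheme over $F$. Its Cartier dual is written $M^\vee$, and we identify $M^{\vee\vee}$ with $M$. Cohomology of schemes is taken in the fppf topology. We use the same letter for a homomorphism and for the maps it induces on cohomology. For a finite abelian group $B$, we set $B^*=\Hom(B,\QQ/\Z)$.

Given an $F$-group $M$, take $H^1(\Ad_F,M)$ to be the restricted product of the groups $H^1(F_v,M)$ over all places $v$. The product is taken with respect to the subgroups $H^1(\mathcal O_v,\mathcal M)$, where $\mathcal M$ is a finite flat model of $M$ away from finitely many places. We write $\phi_\Ad$ for the image in this group of a class $\phi$ in $H^1(F,M)$, and $\msG(M)$ for the subgroup of all such images. Finally, $\Sha^i(F,M)$ is the kernel of the map from $H^i(F,M)$ to $\prod_vH^i(F_v,M)$.

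\subsection{A review of flat duality}
We will use the following facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} An exact sequence $0\to M_1\to M\to M_2\to0$ of $F$-groups gives an exact sequence
\[H^1(R,M_1)\to H^1(R,M)\to H^1(R,M_2)\]
for $R=F$ and for $R=\Ad_F$.
\item\label{F2} The groups $H^1(F_v,M)$ and $H^1(\Ad_F,M)$ are Hausdorff, locally compact, and second countable. Homomorphisms of $F$-groups induce continuous maps, and surjective homomorphisms induce open maps. Given an embedding of $M$ in $\GL_r$, the connecting map $(\GL_r/M)(F_v)\to H^1(F_v,M)$ is a continuous open surjection.
\item\label{F3} The pairing
\[\langle x,y\rangle=\sum_v\inv_v(x_v\cup y_v)\]
makes $H^1(\Ad_F,M)$ and $H^1(\Ad_F,M^\vee)$ Pontryagin dual. It satisfies $\langle fx,y\rangle=\langle x,f^\vee y\rangle$ and $\langle x,y\rangle=-\langle y,x\rangle$.
\item\label{F4} The subgroup $\msG(M)$ is closed and discrete, and its orthogonal complement is $\msG(M^\vee)$. The groups $\Sha^1(F,M)$ and $\Sha^2(F,M^\vee)$ are finite of the same order.
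\end{enumerate}
Fact \ref{F1} holds because the restricted product is the cohomology of the adele ring \cite[Theorem 2.18]{CesPT}. The local statements in \ref{F2} are in \cite[Sections 1.4, 3 and 4]{CesTop}. The adelic ones follow, since $H^1(\mathcal O_v,\mathcal M)$ is compact and open and $H^2(\mathcal O_v,\mathcal M)$ vanishes \cite[Sections 2 and 3]{CesPT}. Facts \ref{F3} and \ref{F4} are local duality and Poitou--Tate duality. They are due to Tate and Poitou when the order is indivisible by the characteristic; for the general case, see \cite[III.6.10 and III.7.2]{Mil06}, \cite[Section 4]{GA09}, and \cite[Sections 4 and 5]{CesPT}.

The groups in \ref{F2} have finite exponent. They are therefore totally disconnected, and their compact open subgroups form a neighborhood basis of $0$.

\begin{lem}\label{lem:glue}
Take $D_1\to D$ and $D_2\to D$ to be homomorphisms of $F$-groups, at least one of them surjective, and take $R$ to be $F$ or $\Ad_F$. Then any two classes in $H^1(R,D_1)$ and $H^1(R,D_2)$ with the same image in $H^1(R,D)$ come from a single class in $H^1(R,D_1\times_DD_2)$.
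\end{lem}
\begin{proof}
Apply \ref{F1} to the sequence $0\to D_1\times_DD_2\to D_1\oplus D_2\to D\to0$.
\end{proof}

\subsection{The category $\SGrp_F$}\label{ssec:category}
The definitions here follow \cite{MS21}. A morphism from $(M,\msW)$ to $(M',\msW')$ is a homomorphism $f\colon M\to M'$ with $f(\msW)\subseteq\msW'$. The dual of $(M,\msW)$ is $(M^\vee,\msW^\perp)$, and its Selmer group is
\[\Sel(M,\msW)=\{\phi\in H^1(F,M)\,:\,\phi_\Ad\in\msW\}.\]
This group is finite by \ref{F4}. A sequence \eqref{eq:E} with local conditions $\msW_1$, $\msW$, $\msW_2$ is \emph{exact} if it is exact as a sequence of $F$-groups and satisfies
\[\iota^{-1}(\msW)=\msW_1\quad\text{and}\quad\pi(\msW)=\msW_2.\]

\begin{notat}\label{notat:pushout}
Given an exact sequence $E$ of $F$-groups and a homomorphism $j\colon M_1\to N$, we write
\[j_*E=\big[0\to N\xrightarrow{\,\,\iota_j\,\,}M_j\xrightarrow{\,\,\pi_j\,\,}M_2\to0\big]\]
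for the pushout, and $g\colon M\to M_j$ for the natural map. So $M_j$ is the cokernel of $(j,-\iota)\colon M_1\to N\oplus M$, and $M_j^\vee=N^\vee\times_{M_1^\vee}M^\vee$.
\end{notat}

\begin{lem}\label{lem:category}
Take $E$ to be an exact sequence in $\SGrp_F$. Then $E^\vee$ is exact. Given a morphism $j\colon(M_1,\msW_1)\to(N,\msW_N)$, the local conditions $\iota_j(\msW_N)+g(\msW)$ make $j_*E$ an exact sequence in $\SGrp_F$.
\end{lem}
\begin{proof}
We have $(\pi^\vee)^{-1}(\msW^\perp)=\pi(\msW)^\perp=\msW_2^\perp$. The group $\iota^\vee(\msW^\perp)$ is compact and has orthogonal complement $\iota^{-1}(\msW)$, so it equals $\msW_1^\perp$. This gives the first claim.

The local conditions on $M_j$ are compact and open by \ref{F2}, and they map onto $\msW_2$. Suppose $\iota_jz=\iota_jz'+gx$ with $z'$ in $\msW_N$ and $x$ in $\msW$. By \ref{F1}, we have $(z-z',-x)=(jz_1,-\iota z_1)$ for some $z_1$. Then $z_1$ lies in $\msW_1$, so $z$ lies in $\msW_N$.
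\end{proof}

\subsection{Separable Weil restriction}\label{ssec:weil}
Take $L/F$ to be finite and separable. The Weil restriction $R_{L/F}M$ of an $L$-group becomes, over $F^s$, the product of the conjugates of $M$. So $R_{L/F}$ is an exact functor from $L$-groups to $F$-groups. Pushforward along a finite \'etale map is exact on fppf sheaves, so we have Shapiro isomorphisms
\[H^i(L,M)\isoarrow H^i(F,R_{L/F}M)\quad\text{and}\quad\bigoplus_{w|v}H^i(L_w,M)\isoarrow H^i(F_v,R_{L/F}M),\]
and similarly over $\mathcal O_v$ for almost all $v$. We call all of these $\shap$. In each case, the inverse is restriction followed by the counit $e\colon(R_{L/F}M)_L\to M$. So they commute with localization, and they combine to give an isomorphism
\[\shap\colon H^1(\Ad_L,M)\isoarrow H^1(\Ad_F,R_{L/F}M).\]
Its inverse is continuous by the description of the local topologies in \ref{F2}, so it is a homeomorphism by the open mapping theorem. We also get $\Sha^1(L,M)\cong\Sha^1(F,R_{L/F}M)$.

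For an $F$-group $M$, the diagonal and sum maps over $F^s$ descend to natural homomorphisms
\[u\colon M\to R_{L/F}M_L\quad\text{and}\quad\nu\colon R_{L/F}M_L\to M,\]
with $\nu$ surjective. Both globally and locally, we have $\shap\circ\res=u$ and $\cores=\nu\circ\shap$. The Shapiro isomorphisms over fields and the maps $u$ and $\nu$ are defined in the same way for $\Gm$ and for abelian varieties.

\section{Lifting global classes}\label{sec:lifting}
In this section we show that any global class lifts to a group with trivial $\Sha^1$. We start with a standard observation; compare \cite[Appendix C.4]{CGP}.

\begin{lem}\label{lem:sha_trivial}
If $D$ is an $F$-group and $G_F$ acts trivially on $D(F^s)$, then $\Sha^1(F,D)=0$.
\end{lem}
\begin{proof}
Take $T$ to be a $D$-torsor with points over every $F_v$. Since $T$ is finite and $F_v/F$ is separable, every $F_v$-point of $T$ is defined over a finite separable extension of $F$ inside $F_v$. So $T(F^s)$ is nonempty, and $G_F$ acts on it by translations through a homomorphism $\chi\colon G_F\to D(F^s)$. For each $v$, some decomposition group at $v$ fixes a point of $T(F^s)$, and hence lies in the kernel of $\chi$. The Chebotarev density theorem gives $\chi=0$, so $T(F)$ is nonempty.
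\end{proof}

The next construction is modeled on the familiar calculation of $\Sha^1$ for the kernel of a norm map.

\begin{prop}\label{prop:lift}
Given an $F$-group $D$ and $\psi$ in $H^1(F,D)$, there is a surjection of $F$-groups $D'\to D$ such that $\Sha^1(F,D')=0$ and $\psi$ lifts to $H^1(F,D')$. We may assume that every prime dividing the order of $D'$ divides the order of $D$.
\end{prop}
\begin{proof}
Take $n$ to be the order of $D$. The group $H^1(F,D)$ classifies extensions of $\Z/n\Z$ by $D$ as sheaves of $\Z/n\Z$-modules. So there is an exact sequence
\begin{equation}\label{eq:Dtilde}
0\to D\to\widetilde D\to\Z/n\Z\to0
\end{equation}
whose connecting map takes $1$ to $\psi$. The sheaf $\widetilde D$ is a finite disjoint union of $D$-torsors, so it is an $F$-group.

Fix a nonarchimedean place $v$. Choose a finite Galois extension $L/F$ such that $G_L$ acts trivially on $\widetilde D(F^s)$ and such that $n$ divides $[L_w:F_v]$ for all $w|v$. The second condition holds once $L$ splits a monic $v$-integral polynomial of degree $n$ that is irreducible modulo $v$.

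Take $P=R_{L/F}\widetilde D_L$, and take $D'$ to be the preimage of $D$ under $\nu\colon P\to\widetilde D$. Then $D'$ surjects onto $D$, and we have an exact sequence
\[0\to D'\to P\xrightarrow{\,\,\rho\,\,}\Z/n\Z\to0\]
that maps to \eqref{eq:Dtilde}. Writing $\delta$ for its connecting map, we see that $\delta(1)$ lifts $\psi$.

Lemma \ref{lem:sha_trivial} gives $\Sha^1(F,P)\cong\Sha^1(L,\widetilde D_L)=0$. So every element of $\Sha^1(F,D')$ has the form $\delta(k)$, where $k\in\Z/n\Z$ lies in $\rho(P(F_v))$. By the naturality of $\nu$, the map $\rho$ factors through $\nu\colon R_{L/F}(\Z/n\Z)\to\Z/n\Z$. On $F_v$-points, this last map is
\[(k_w)_{w|v}\longmapsto\sum_{w|v}[L_w:F_v]\,k_w=0.\]
So $k=0$, and $\Sha^1(F,D')$ is trivial.
\end{proof}

\begin{cor}\label{cor:cyclic}
Given $(D,\msW)$ in $\SGrp_F$ and $\psi$ in $\Sel D$, take $D'$ and a lift $\psi'$ of $\psi$ as in Proposition \ref{prop:lift}. Then there are local conditions $\msW'$ on $D'$ that map into $\msW$ and for which $\Sel(D',\msW')$ is generated by $\psi'$.
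\end{cor}
\begin{proof}
Choose a compact open subgroup $\msU$ of $H^1(\Ad_F,D')$ that maps into $\msW$ and meets $\msG(D')$ trivially, and take $\msW'=\msU+\Z\psi'_\Ad$. Then $\msW'\cap\msG(D')=\Z\psi'_\Ad$, and localization is injective on $H^1(F,D')$.
\end{proof}

\section{The pairing for finite group schemes}\label{sec:pairing}
\subsection{A pairing without local conditions}
It will be convenient to forget the local conditions at first, and to keep track of a single adelic lift of $\phi$ instead.

\begin{defn}
A \emph{datum} over $F$ is a tuple $\Delta=(E,\phi,x,\psi)$, where
\begin{itemize}
\item $E$ is an exact sequence of $F$-groups, written as in \eqref{eq:E},
\item $\phi\in H^1(F,M_2)$ and $x\in H^1(\Ad_F,M)$ satisfy $\pi x=\phi_\Ad$, and
\item $\psi\in H^1(F,M_1^\vee)$ satisfies $\psi_\Ad=\iota^\vee y$ for some $y$ in $H^1(\Ad_F,M^\vee)$.
\end{itemize}
A \emph{morphism} $\Delta\to\Delta'$ is a morphism $(f_1,f,f_2)\colon E\to E'$ with
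\[f_2\phi=\phi',\qquad fx=x',\qquad f_1^\vee\psi'=\psi.\]
We call $\Delta$ \emph{liftable} if $\phi=\pi\widetilde\phi$ for some $\widetilde\phi$ in $H^1(F,M)$. In this case, we set
\begin{equation}\label{eq:c0}
c_0(\Delta)=\big\langle\widetilde\phi_\Ad-x,\,y\big\rangle.
\end{equation}
\end{defn}

By \ref{F1}, we have $\widetilde\phi_\Ad-x=\iota z$ for some $z$ in $H^1(\Ad_F,M_1)$, and then
\begin{equation}\label{eq:c0z}
c_0(\Delta)=\langle z,\psi_\Ad\rangle.
\end{equation}
So $c_0(\Delta)$ does not depend on $y$. A change in $\widetilde\phi$ is matched by adding an element of $\msG(M_1)$ to $z$, so it does not depend on $\widetilde\phi$ either.

If $\Delta\to\Delta'$ is a morphism and $\Delta$ is liftable, then $\Delta'$ is liftable and $c_0(\Delta)=c_0(\Delta')$. To see this, compute with $(f\widetilde\phi,y')$ for $\Delta'$ and with $(\widetilde\phi,f^\vee y')$ for $\Delta$.

\begin{ctn}\label{ctn:push}
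Given a datum $\Delta$, a homomorphism $j\colon M_1\to N$, and $\eta$ in $H^1(F,N^\vee)$ with $j^\vee\eta=\psi$, take
\[\Delta_{j,\eta}=(j_*E,\,\phi,\,gx,\,\eta).\]
By Lemma \ref{lem:glue}, the classes $\eta_\Ad$ and $y$ come from a class in $H^1(\Ad_F,M_j^\vee)$. So $\Delta_{j,\eta}$ is a datum, and we have a morphism $\Delta\to\Delta_{j,\eta}$. We call $(j,\eta)$ \emph{good} for $\Delta$ if $j$ is injective and $\Delta_{j,\eta}$ is liftable.

Good pairs always exist. Applying Proposition \ref{prop:lift} to $(M_1^\vee,\psi)$ gives a pair $(j,\eta)$ with $j$ injective and $\Sha^1(F,N^\vee)=0$. The obstruction to lifting $\phi$ to $H^1(F,M_j)$ is a class in $H^2(F,N)$. It is locally trivial since $gx$ lifts $\phi_\Ad$, and $\Sha^2(F,N)$ is zero by \ref{F4}. So any such pair is good.
\end{ctn}

\begin{prop}\label{prop:c}
There is a unique function $c=c_F$ from data to $\QQ/\Z$ that agrees with $c_0$ on liftable data and satisfies $c(\Delta)=c(\Delta')$ whenever there is a morphism $\Delta\to\Delta'$. For fixed $E$, it is additive in $(\phi,x)$ and in $\psi$.
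\end{prop}
\begin{proof}
We are forced to take $c(\Delta)=c_0(\Delta_{j,\eta})$ for a good pair $(j,\eta)$.

Suppose we have a morphism $\Delta\to\Delta'$, a good pair $(j\colon M_1\to N,\,\eta)$ for $\Delta$, and a good pair $(j'\colon M_1'\to N',\,\eta')$ for $\Delta'$. Take $N''$ to be the pushout of $j$ and $j'f_1$, and take $j''$ to be the composition $M_1'\to N'\to N''$. The classes $\eta$ and $\eta'$ both map to $\psi$, and $j^\vee$ is surjective. So Lemma \ref{lem:glue} gives a class $\eta''$ in $H^1(F,(N'')^\vee)$ mapping to both. We then have morphisms
\[\Delta_{j,\eta}\longrightarrow\Delta'_{j'',\eta''}\longleftarrow\Delta'_{j',\eta'},\]
and hence $c_0(\Delta_{j,\eta})=c_0(\Delta'_{j',\eta'})$. For the identity morphism, this shows that $c$ is well defined. In general, it shows that $c(\Delta)=c(\Delta')$. If $\Delta$ is liftable, the pair $(\textup{Id},\psi)$ is good, so $c(\Delta)=c_0(\Delta)$.

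Finally, given $\psi_1$ and $\psi_2$, apply Proposition \ref{prop:lift} to each, and take $N^\vee$ to be the direct sum of the resulting groups, mapping to $M_1^\vee$ by the sum of the surjections. Then both classes lift to $N^\vee$, and $\Sha^1(F,N^\vee)=0$. This single $j$ can be used for $\psi_1$, $\psi_2$ and $\psi_1+\psi_2$, and for every $(\phi,x)$. Additivity now follows from \eqref{eq:c0}.
\end{proof}

\begin{prop}\label{prop:c_dual}
Given a datum $(E,\phi,x,\psi)$ and $y$ with $\iota^\vee y=\psi_\Ad$, we have
\begin{equation}\label{eq:c_dual}
c(E,\phi,x,\psi)-c(E^\vee,\psi,y,\phi)=-\langle x,y\rangle.
\end{equation}
In particular, for $\xi$ in $H^1(F,M^\vee)$, we have
\begin{equation}\label{eq:psi_lifts}
c(E,\phi,x,\iota^\vee\xi)=-\langle x,\xi_\Ad\rangle.
\end{equation}
\end{prop}
\begin{proof}
Choose a good pair $(j,\eta)$, and choose $y'$ in $H^1(\Ad_F,M_j^\vee)$ mapping to $\eta_\Ad$ and $y$. We have morphisms of data
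\[(E,\phi,x,\psi)\to(j_*E,\phi,gx,\eta)\quad\text{and}\quad((j_*E)^\vee,\eta,y',\phi)\to(E^\vee,\psi,y,\phi),\]
and $\langle gx,y'\rangle=\langle x,y\rangle$. So replacing $(E,\phi,x,\psi,y)$ by $(j_*E,\phi,gx,\eta,y')$ changes no term of \eqref{eq:c_dual}. After this replacement, $\phi$ lifts globally. Moreover, if $\psi$ lifted to $H^1(F,M^\vee)$, then $\eta$ lifts to $H^1(F,M_j^\vee)$ by Lemma \ref{lem:glue}.

Since $\langle x,y\rangle=-\langle y,x\rangle$, the claim \eqref{eq:c_dual} is symmetric in $E$ and $E^\vee$. Making the replacement first for $E$ and then for its dual, we may assume that $\phi$ and $\psi$ have global lifts $\widetilde\phi$ and $\widetilde\psi$. Then \eqref{eq:c0} and \ref{F4} give
\[c(E,\phi,x,\psi)=\langle\widetilde\phi_\Ad-x,\,y\rangle\quad\text{and}\quad c(E^\vee,\psi,y,\phi)=\langle\widetilde\psi_\Ad-y,\,\widetilde\phi_\Ad\rangle=\langle\widetilde\phi_\Ad,\,y\rangle.\]
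This proves \eqref{eq:c_dual}. For \eqref{eq:psi_lifts}, take $y=\xi_\Ad$, so that the second term of \eqref{eq:c_dual} vanishes by \eqref{eq:c0}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pairing}}
\begin{defn}\label{defn:CTP}
Take $E$ to be an exact sequence in $\SGrp_F$. Given $\phi$ in $\Sel M_2$ and $\psi$ in $\Sel M_1^\vee$, choose $x$ in $\msW$ with $\pi x=\phi_\Ad$. Since $E^\vee$ is exact, $(E,\phi,x,\psi)$ is a datum. We set
\[\CTP_E(\phi,\psi)=c(E,\phi,x,\psi).\]
\end{defn}

Two choices of $x$ differ by $\iota z$ for some $z$ in $\msW_1$, and we have
\[c(E,0,\iota z,\psi)=-\langle z,\psi_\Ad\rangle=0.\]
So the pairing is well defined. It is bilinear and natural by Proposition \ref{prop:c}. The duality identity is \eqref{eq:c_dual} with $y$ chosen in $\msW^\perp$.

For part (3), duality reduces us to the left kernel. It contains $\pi(\Sel M)$, since for $\phi=\pi\widetilde\phi$ with $\widetilde\phi$ in $\Sel M$ we may take $x=\widetilde\phi_\Ad$.

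Conversely, suppose $\phi$ is in the left kernel, and choose $x$ as above. By Proposition \ref{prop:lift}, there is a surjection $N_2\to M_2$ with $\Sha^1(F,N_2)=0$ and a lift $\phi'$ of $\phi$ to $H^1(F,N_2)$. Consider the pullback
\[E'=\big[0\to M_1\xrightarrow{\,\,\iota'\,\,}M'\xrightarrow{\,\,\pi'\,\,}N_2\to0\big],\qquad M'=M\times_{M_2}N_2.\]
By Lemma \ref{lem:glue}, there is $x'$ in $H^1(\Ad_F,M')$ mapping to $x$ and to $\phi'_\Ad$.

The subgroup $C=\msG(M')+\iota'(\msW_1)$ is closed, as it is the sum of a closed subgroup and a compact one. By \ref{F4}, its orthogonal complement consists of the classes $\xi_\Ad$, where $\xi$ is in $H^1(F,(M')^\vee)$ and $\psi=(\iota')^\vee\xi$ lies in $\Sel M_1^\vee$. For such a class, \eqref{eq:psi_lifts} and the morphism $E'\to E$ give
\[-\langle x',\xi_\Ad\rangle=c(E',\phi',x',\psi)=c(E,\phi,x,\psi)=0.\]
So $x'$ lies in $C$. Write $x'=\theta_\Ad+\iota'z$ with $\theta$ in $H^1(F,M')$ and $z$ in $\msW_1$. Then $\pi'\theta-\phi'$ lies in $\Sha^1(F,N_2)=0$. The image of $\theta$ in $H^1(F,M)$ therefore lifts $\phi$, and its localization $x-\iota z$ lies in $\msW$. This proves (3).

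For part (4), take $E$ in $\SMod_F$. Corollary \ref{cor:cyclic} gives a morphism $j\colon M_1\to N$ in $\SMod_F$ such that $\Sha^1(F,N^\vee)=0$ and $\psi$ lifts to $\Sel N^\vee$. Both pairings are natural, so we may replace $E$ by $j_*E$ and assume that $\phi$ has a global lift $\widetilde\phi$. In \cite[Definition 3.2]{MS21}, we may then take the cochain $f$ to be a cocycle representing $\widetilde\phi$, and the cochain $\epsilon$ to be zero. The pairing defined there becomes $\sum_v\inv_v(z_v\cup\psi_v)$ for classes $z_v$ with $\iota z_v=\widetilde\phi_v-x_v$. This agrees with \eqref{eq:c0} term by term. \qed

\section{Changing the field}\label{sec:fields}
In this section, $K/F$ is an arbitrary finite extension of global fields, and $q$ is its inseparable degree.

\subsection{The functor $\Ind_{K/F}$ for a general extension}
Take $K_0$ to be the maximal separable subextension of $K/F$. If $q>1$, then $K$ is a function field in one variable over a perfect field, so $[K:K^q]=q$. Since $K^q$ is contained in $K_0$, we have $K_0=K^q$. In all cases, we can therefore define an embedding
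\[\lambda\colon F\to K,\qquad\lambda(a)=a^{1/q}.\]
The $q^{\text{th}}$ power map identifies $K/\lambda(F)$ with $K_0/F$, so $\lambda$ makes $K$ a separable extension of $F$. A place of $K$ lies over the same place of $F$ whether we use $\lambda$ or the inclusion.

\begin{defn}
Take $\Ind=\Ind_{K/F}$ to be the Weil restriction along $\lambda$, and take $\shap$, $u_\lambda$, and $\nu_\lambda$ to be the maps of Section \ref{ssec:weil} for this embedding. We define an exact functor from $\SGrp_K$ to $\SGrp_F$ by
\[\Ind(M,\msW)=(\Ind M,\,\shap\msW).\]
The global Shapiro map restricts to an isomorphism from $\Sel_KM$ to $\Sel_F\Ind M$.

Applying $\Ind$ to the evaluation pairing gives a pairing $P$, and we consider the composition
\[\Ind M\times\Ind M^\vee\xrightarrow{\,\,P\,\,}\Ind\Gm\xrightarrow{\,\,\nu_\lambda\,\,}\Gm.\]
Over $F^s$, this is the product of the evaluation pairings for the conjugates of $M$. So it defines a natural isomorphism $t\colon\Ind M^\vee\isoarrow(\Ind M)^\vee$.
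\end{defn}

For $K/F$ separable and $M$ in $\SMod_K$, we have $(\Ind M)(F^s)=\Z[G_F]\otimes_{\Z[G_K]}M$, and $\Ind$, $\shap$, and $t$ are the objects of \cite[Section 4]{MS22}. Since inseparable degrees multiply, the embeddings $\lambda$, and hence the functors $\Ind$, are transitive in towers.

\begin{rmk}
For $K=F^{1/p}$, the functor $\Ind$ is transport of structure along the Frobenius isomorphism $K\cong F$. The usual Weil restriction cannot be used here: for $\mu_p$, it has dimension $p-1$.
\end{rmk}

\begin{prop}\label{prop:local}
For $x$ in $H^1(\Ad_K,M)$ and $y$ in $H^1(\Ad_K,M^\vee)$, we have
\[\langle\shap x,\,t\shap y\rangle=\langle x,y\rangle.\]
In particular, for $M$ in $\SGrp_K$, the map $t$ is an isomorphism in $\SGrp_F$.
\end{prop}

\begin{thm}\label{thm:fields}
For every datum $\Delta=(E,\phi,x,\psi)$ over $K$, the tuple
\[\Ind\Delta=(\Ind E,\,\shap\phi,\,\shap x,\,t\shap\psi)\]
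is a datum over $F$, and $c_F(\Ind\Delta)=c_K(\Delta)$.
\end{thm}

These are proved in Section \ref{ssec:field_proofs}. Together with Definition \ref{defn:CTP}, they give Theorem \ref{thm:fields_intro}.

\begin{rmk}
Suppose $\msW$ is any subgroup of $H^1(\Ad_K,M)$, and set $\msW_1=\iota^{-1}(\msW)$ and $\msW_2=\pi(\msW)$. The image of $\iota^\vee$ on adelic cohomology is open, hence closed, so it is the orthogonal complement of the kernel of $\iota$. It therefore contains $\msW_1^\perp$, and Definition \ref{defn:CTP} still makes sense. So Theorem \ref{thm:fields_intro} holds with no topological assumption on the local conditions.
\end{rmk}

\subsection{Restriction and corestriction}
We now return to the inclusion of $F$ in $K$. Given an $F$-group $M$, we write $M_K$ and $\res$ for base change and restriction along this inclusion.

\begin{defn}\label{defn:cor}
Take $M^{(q)}$ to be the base change of $M$ along the $q^{\text{th}}$ power map of $F$, and take
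\[\Fr\colon M\to M^{(q)}\quad\text{and}\quad\Ver\colon M^{(q)}\to M\]
to be the iterated Frobenius and Verschiebung \cite[VII$_{\text A}$, Section 4]{SGA3}. Both are the identity if $q=1$. They are exchanged by Cartier duality, and their composition in either order is $q$. Since $\lambda(a^q)=a$, the base change of $M^{(q)}$ along $\lambda$ is $M_K$. We may thus define
\[u=u_\lambda\circ\Fr\colon M\to\Ind M_K\quad\text{and}\quad\nu=\Ver\circ\nu_\lambda\colon\Ind M_K\to M.\]
On global, local, and adelic cohomology, we set $\cores=\nu\circ\shap$.
\end{defn}

For separable extensions, this is the usual corestriction. In general, we have
\begin{equation}\label{eq:unu}
\shap\circ\res=u,\qquad\nu\circ u=[K:F],\qquad\nu_M^\vee=t\circ u_{M^\vee},\qquad u_M^\vee\circ t=\nu_{M^\vee}.
\end{equation}
For the first identity, note that the relative Frobenius $T\to T^{(q)}$ of an $M$-torsor over $F$ or $F_v$ is equivariant for $\Fr$. So $\Fr$ takes the class of $T$ to the class of $T^{(q)}$, whose base change along $\lambda$ is the restriction of $T$. The second identity holds because $\nu_\lambda\circ u_\lambda=[K_0:F]$. The last two hold because Cartier duality exchanges the diagonal and sum maps, as well as $\Fr$ and $\Ver$.

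\begin{cor}\label{cor:cor}
Take $E_F$ and $E_K$ to be exact sequences in $\SGrp_F$ and $\SGrp_K$, with the sequence of group schemes underlying $E_K$ equal to the base change of that underlying $E_F$. Write $\msW_F$ and $\msW_K$ for the local conditions on their middle terms.
\begin{enumerate}
\item If $\cores(\msW_K)\subseteq\msW_F$, then for $\phi$ in $\Sel_KM_2$ and $\psi$ in $\Sel_FM_1^\vee$ we have
\[\CTP_{E_F}(\cores\phi,\psi)=\CTP_{E_K}(\phi,\res\psi).\]
\item If $\res(\msW_F)\subseteq\msW_K$, then for $\phi$ in $\Sel_FM_2$ and $\psi$ in $\Sel_KM_1^\vee$ we have
\[\CTP_{E_F}(\phi,\cores\psi)=\CTP_{E_K}(\res\phi,\psi).\]
\item If both inclusions hold, then for $\phi$ in $\Sel_FM_2$ and $\psi$ in $\Sel_FM_1^\vee$ we have
\[\CTP_{E_K}(\res\phi,\res\psi)=[K:F]\cdot\CTP_{E_F}(\phi,\psi).\]
\end{enumerate}
\end{cor}
\begin{proof}
We argue as in \cite[Corollary 4.9]{MS22}. The outer local conditions of an exact sequence are determined by the middle ones. So, in the first case, $\nu$ is a morphism $\Ind E_K\to E_F$ in $\SGrp_F$. Naturality, \eqref{eq:unu}, and Theorem \ref{thm:fields_intro} give
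\[\CTP_{E_F}(\nu\shap\phi,\psi)=\CTP_{\Ind E_K}(\shap\phi,\,t\shap\res\psi)=\CTP_{E_K}(\phi,\res\psi).\]
In the second case, $u$ is a morphism $E_F\to\Ind E_K$, and
\[\CTP_{E_F}(\phi,u^\vee t\shap\psi)=\CTP_{\Ind E_K}(\shap\res\phi,\,t\shap\psi)=\CTP_{E_K}(\res\phi,\psi).\]
The third part follows from the first, since $\cores\circ\res=[K:F]$.
\end{proof}

\subsection{Proofs of Proposition \ref{prop:local} and Theorem \ref{thm:fields}}\label{ssec:field_proofs}
\begin{proof}[Proof of Proposition \ref{prop:local}]
Fix a place $v$ of $F$, and use $\lambda$ to view each $K_w$ with $w|v$ as a separable extension of $F_v$. The inverse of $\shap$ is restriction followed by the counit $e$, and $e$ carries $P$ to the evaluation pairing. The naturality of cup products then gives
\[(\shap x)_v\cup_P(\shap y)_v=\shap\big((x_w\cup y_w)_{w|v}\big)\quad\text{in }H^2(F_v,\Ind\Gm).\]
Applying $\nu_\lambda$, we find
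\[(\shap x)_v\cup(t\shap y)_v=\sum_{w|v}\cores_{K_w/F_v}(x_w\cup y_w).\]
Corestriction along a separable extension of local fields preserves invariants. This is \cite[(7.1.4)]{NSW} in the nonarchimedean case, and is trivial in the archimedean case. Summing over $v$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fields}]
The maps $\shap$ and $t$ are natural and commute with localization. So if $y$ lifts $\psi_\Ad$, then $t\shap y$ lifts $(t\shap\psi)_\Ad$, and $\Ind\Delta$ is a datum. For the same reason, $\Ind$ takes morphisms of data to morphisms of data. If $\widetilde\phi$ is a global lift of $\phi$, then $\shap\widetilde\phi$ is a global lift of $\shap\phi$, and Proposition \ref{prop:local} gives
\[c_F(\Ind\Delta)=\big\langle\shap(\widetilde\phi_\Ad-x),\,t\shap y\big\rangle=\big\langle\widetilde\phi_\Ad-x,\,y\big\rangle=c_0(\Delta).\]
The function $\Delta\mapsto c_F(\Ind\Delta)$ thus has the two properties that characterize $c_K$ in Proposition \ref{prop:c}.
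\end{proof}

\section{The universal property}\label{sec:universal}
We now turn from restriction of scalars to general exact functors.

\subsection{Killing the dual Selmer group}
Our first step is to show that the functor $M\mapsto(\Sel M^\vee)^*$ is effaceable. The difficulty is that the local conditions on $M$ are given in advance.

\begin{lem}\label{lem:adelic_lift}
Given $(D,\msW)$ in $\SGrp_F$, there is an object $(D_1,\msW_1)$ with $\Sha^1(F,D_1)=0$ and a surjection $\rho\colon D_1\to D$ with $\rho(\msW_1)=\msW$.
\end{lem}
\begin{proof}
Call a surjection of $F$-groups $\rho\colon D_1\to D$ admissible if $\Sha^1(F,D_1)=0$. Admissible maps exist by Proposition \ref{prop:lift}, and two of them give a third on the direct sum. By \ref{F2}, the images $\rho(H^1(\Ad_F,D_1))$ thus form a directed family of open subgroups. Their union $H$ is an open, hence closed, subgroup of $H^1(\Ad_F,D)$.

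We claim that $H$ is the whole group. Since the direct sum of the local groups is dense, it is enough to show that $H$ contains a dense subset of each $H^1(F_v,D)$.

Embed $D$ in some $\GL_r$. The quotient $X=\GL_r/D$ is smooth, so it is Zariski locally \'etale over affine space. \'Etale maps are local homeomorphisms on $F_v$-points, and $F$ is dense in $F_v$. So the points of $X$ defined over finite separable extensions $L/F$ inside $F_v$ are dense in $X(F_v)$. By \ref{F2}, the classes coming from $H^1(L,D_L)$ for such $L$ are dense in $H^1(F_v,D)$.

Take $\eta$ in $H^1(L,D_L)$, and take $w$ to be the place of $L$ given by its inclusion in $F_v$, so $L_w=F_v$. Proposition \ref{prop:lift} over $L$ gives a surjection $D'\to D_L$ with $\Sha^1(L,D')=0$ and a lift $\eta'$ of $\eta$. The composition
\[R_{L/F}D'\to R_{L/F}D_L\xrightarrow{\,\,\nu\,\,}D\]
is admissible. Viewing $\eta'_w$ as an adelic class supported at $w$, this composition takes $\shap\eta'_w$ to the class supported at $v$ with component $\cores_{L_w/F_v}\eta_w=\eta_w$. This proves the claim.

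Since $\msW$ is compact, it now lies in the image of a single admissible $\rho$. Choose a compact open subgroup $\msU$ of $\rho^{-1}(\msW)$. Its image is open in $\msW$, so has finite index. We take $\msW_1$ to be generated by $\msU$ and by lifts of finitely many coset representatives.
\end{proof}

\begin{prop}\label{prop:efface}
Every object $M$ of $\SGrp_F$ fits in an exact sequence
\[E_M=\big[0\to M\to N\to Q\to0\big]\]
with $\Sel N^\vee=0$. For this sequence, the map $\Sel Q\to(\Sel M^\vee)^*$ given by the Cassels--Tate pairing is surjective.
\end{prop}
\begin{proof}
Write $M^\vee=(D,\msW)$, take $(D_1,\msW_1)$ as in Lemma \ref{lem:adelic_lift}, and take $n$ to be the order of $D_1$. The finite group $S=\Sel(D_1,\msW_1)$ embeds in the profinite group $\msW_1$. Choose continuous homomorphisms $h_1,\dots,h_r\colon\msW_1\to\Z/n\Z$ that separate the points of $S$.

Take $z$ in $H^1(\Ad_F,\Z/n\Z)$ to be an unramified character of order $n$ at one nonarchimedean place, and zero elsewhere. By the Chebotarev density theorem, no nonzero multiple of $z$ is global. The subgroup $\msG(\Z/n\Z)+\Z z$ is discrete, so some compact open subgroup $\msU$ meets it trivially. We give $D'=D_1\oplus(\Z/n\Z)^r$ the compact open local conditions
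\[\msW'=\big\{(x,\,h_1(x)z+y_1,\,\dots,\,h_r(x)z+y_r)\,:\,x\in\msW_1,\ y_i\in\msU\big\}.\]

Suppose $(s,\chi_1,\dots,\chi_r)$ lies in $\Sel(D',\msW')$. Then $s$ lies in $S$, and each class $(\chi_i)_\Ad-h_i(s_\Ad)z$ lies in $\msU$, and hence is zero. This forces $h_i(s_\Ad)=0$ and $(\chi_i)_\Ad=0$ for all $i$. So $s=0$, and $\chi_i=0$ by Lemma \ref{lem:sha_trivial}.

We have shown that $\Sel(D',\msW')=0$. The surjection $D'\to D_1\to D$ maps $\msW'$ onto $\msW$. So, taking $N=(D',\msW')^\vee$, the local conditions of $M$ are the preimage of those of $N$. Take $Q=N/M$ with the image local conditions, which are compact and open by \ref{F2}. This gives $E_M$. Its pairing has trivial right kernel by Theorem \ref{thm:pairing}, which gives the last claim.
\end{proof}

The universal property now follows by the standard argument for effaceable functors \cite{Gro57, Buc60}.

\begin{prop}\label{prop:universal}
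Take $T$ to be an additive functor from $\SGrp_F$ to abelian groups. Suppose we have a homomorphism $\partial_E\colon\Sel M_2\to T(M_1)$ for each exact sequence $E$, and that these commute with morphisms of exact sequences. Then there is a unique natural homomorphism $\theta\colon(\Sel M^\vee)^*\to T(M)$ such that
\[\partial_E\phi=\theta\big(\CTP_E(\phi,-)\big)\quad\text{for all }E\text{ and }\phi.\]
\end{prop}
\begin{proof}
The sequence $[0\to0\to M\to M\to0]$ maps to $E$ by $(0,\textup{Id},\pi)$. So $\partial_E$ vanishes on $\pi(\Sel M)$, which is the left kernel of $\CTP_E$.

Suppose $E$ and $E'$ have the same first term $M_1$, and that $\CTP_E(\phi,-)$ equals $\CTP_{E'}(\phi',-)$. Take $E''$ to be the pushout of $E\oplus E'$ along the sum map $M_1\oplus M_1\to M_1$. Both $E$ and $E'$ map to $E''$ by morphisms that are the identity on $M_1$. By naturality, $(\phi,-\phi')$ is in the left kernel of $\CTP_{E''}$, so
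\[\partial_E\phi-\partial_{E'}\phi'=\partial_{E''}(\phi,-\phi')=0.\]

So $\partial_E\phi$ depends only on the character $\CTP_E(\phi,-)$. Every character of $\Sel M^\vee$ arises from the single sequence $E_M$, so $\theta$ exists, is unique, and is additive. Its compatibility with a morphism $j\colon M\to M'$ follows from the morphism $E_M\to j_*E_M$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:complete}}
The pairing is constant on equivalence classes by naturality. To see that it is surjective, choose $n\ge1$ and a character $\psi$ of $G_F$ of order $n$. Take $M^\vee$ to be $\Z/n\Z$, with any local conditions containing $\psi_\Ad$. By Proposition \ref{prop:efface}, there is a $\phi$ with $\CTP_{E_M}(\phi,\psi)=1/n$.

We next show that a triple $(E,\phi,\psi)$ with $\CTP_E(\phi,\psi)=0$ is equivalent to the zero triple. By Corollary \ref{cor:cyclic}, there is a morphism $j\colon M_1\to N$ such that $\Sel N^\vee$ is generated by a lift $\psi'$ of $\psi$. We have
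\[(E,\phi,\psi)\sim(j_*E,\phi,\psi').\]
Since $\phi$ pairs trivially with $\psi'$, it is in the left kernel of $\CTP_{j_*E}$. So $\phi=\pi_j\widetilde\phi$ for some $\widetilde\phi$ in $\Sel M_j$. The sequence $E_0=[0\to0\to M_j\to M_j\to0]$ maps both to $j_*E$ and to the zero sequence, giving
\[(j_*E,\phi,\psi')\sim(E_0,\widetilde\phi,0)\sim(0,0,0).\]

Now consider direct sums of triples. Adding a fixed triple preserves the relations \eqref{eq:equiv}, so the equivalence classes form a commutative monoid. Any natural family of bilinear pairings is additive on this monoid, as we see by applying naturality to the inclusions of $E$ and $E'$ in $E\oplus E'$. The sum of $(E,\phi,\psi)$ and $(E,-\phi,\psi)$ has pairing zero, so the monoid is a group by the previous paragraph. The Cassels--Tate pairing is then a surjective homomorphism from this group to $\QQ/\Z$ with trivial kernel.

Finally, a natural family $B$ defines another homomorphism from this group to $\QQ/\Z$. It must be the composition of $\CTP$ with a unique endomorphism of $\QQ/\Z$, and these endomorphisms form the ring $\widehat\Z$. \qed

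\subsection{Proof of Theorem \ref{thm:functors}}
Apply Proposition \ref{prop:universal} over $K$, with
\[T(M)=\big(\Sel_F(\Phi M)^\vee\big)^*\quad\text{and}\quad\partial_E\phi=\CTP_{\Phi E}(a\phi,-).\]
Selmer groups are finite, so giving $a^\dagger$ is the same as giving its Pontryagin dual $\theta$. This proves the first part.

The pairings $\CTP_{\Phi E}(a\phi,b\psi)$ are bilinear and natural in $E$, so Theorem \ref{thm:complete} gives the constant $d$. Suppose that $a$ and $b$ are isomorphisms and that a prime $\ell$ divides $d$. Take $M^\vee$ to be $\Z/\ell\Z$ with local conditions for which the Selmer group is nonzero, and take $E=E_M$. Then $\CTP_E$ is nonzero and killed by $\ell$, so $\CTP_{\Phi E}$ is zero. By Theorem \ref{thm:pairing}, the map $\Sel_F\Phi N\to\Sel_F\Phi Q$ is surjective. Since $a$ is an isomorphism, $\Sel_KN\to\Sel_KQ$ is also surjective. But then $\CTP_E$ is zero, a contradiction. So $d$ is a unit. \qed

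\section{Abelian varieties}\label{sec:abelian}
We finish by translating our results to Shafarevich--Tate groups. The integers $m$ and $n$ in this section may be divisible by the characteristic.

\begin{notat}
Take $A/F$ to be an abelian variety with dual $A^\vee$. We give $A[n]$ the local conditions
\[\msW_n=\prod_v\ker\big(H^1(F_v,A[n])\to H^1(F_v,A)\big)\,\cong\,\prod_vA(F_v)/nA(F_v).\]
These are compact and open \cite[Section 4]{PR12}. By local duality for abelian varieties \cite[I.3.4, I.3.7 and III.7.8]{Mil06}, the Weil pairing identifies $A[n]^\vee$ with $A^\vee[n]$ in $\SGrp_F$. In this category, we have exact sequences
\[E(m,n)=\big[0\to A[m]\to A[mn]\xrightarrow{\,\,m\,\,}A[n]\to0\big].\]

We recall the homogeneous space definition of the classical pairing \cite[Section 3.1]{PS99}. Take $\alpha$ in $\Sha(A)$ and $\beta$ in $\Sha(A^\vee)$. Take $X$ to be a torsor with class $\alpha$, and write $X^s$ for its base change to $F^s$. The image of $\beta$ under
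\[H^1(F,A^\vee)\to H^1(G_F,\Pic X^s)\to H^2\big(G_F,\,F^s(X)^\times/(F^s)^\times\big)\]
lifts to a class $\gamma$ in $H^2(G_F,F^s(X)^\times)$. At each place $v$, this class comes from an element $\gamma_v$ of $\Br F_v$, and the pairing is $(\alpha,\beta)_F=\sum_v\inv_v\gamma_v$.
\end{notat}

\begin{prop}\label{prop:compare}
Take $\phi$ in $\Sel A[n]$ and $\psi$ in $\Sel A^\vee[m]$, with images $\alpha$ in $\Sha(A)$ and $\beta$ in $\Sha(A^\vee)$. Then
\[\CTP_{E(m,n)}(\phi,\psi)=\pm(\alpha,\beta)_F,\]
where the sign depends only on conventions.
\end{prop}

For $m$ and $n$ indivisible by the characteristic, this is in \cite[Section 12.2]{PS99}. The corresponding statement for the Verschiebung of an ordinary elliptic curve in characteristic $2$ is due to Shukla \cite{Shu26}. Our proof uses Manin's description of the pairing by Brauer classes \cite{Man71}, together with the relation between cup products and the type of a torsor found in \cite[Section 4.1]{Sko01}.

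\begin{proof}
Choose $x$ as in Definition \ref{defn:CTP}, a good pair $(j\colon A[m]\to N,\,\eta)$, and a lift $\widetilde\phi$ of $\phi$ to $H^1(F,M_j)$. Writing $\widetilde\phi_\Ad-gx=\iota_jz$, we have $\CTP_{E(m,n)}(\phi,\psi)=\langle z,\eta_\Ad\rangle$ by \eqref{eq:c0z}.

Push out $0\to A[m]\to A\xrightarrow{m}A\to0$ along $j$ to get an exact sequence
\[0\to N\to B\to A\to0.\]
The preimage of $A[n]$ in $B$ is $M_j$. Take $Y$ to be the $B$-torsor induced by $\widetilde\phi$. Then $X=Y/N$ is an $A$-torsor with class $\alpha$, and $Y\to X$ is an $N$-torsor. We consider the class
\[\gamma=[Y]\cup\eta\quad\text{in }H^2(X,\Gm).\]
Since $x_v$ vanishes in $H^1(F_v,A)$, the class $gx_v$ vanishes in $H^1(F_v,B)$. So $Y_{F_v}$ is induced from an $N$-torsor $Z_v$ with class $z_v$. The equivariant map $Z_v\to Y_{F_v}$ identifies $Z_v$ with the fiber of $Y\to X$ over a point $P_v$ of $X(F_v)$. Hence
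\begin{equation}\label{eq:BM}
\CTP_{E(m,n)}(\phi,\psi)=\sum_v\inv_v\gamma(P_v).
\end{equation}

Take $s\colon X\to\Spec F$ to be the structure map. Cup product with $[Y]$ is induced by a morphism $N^\vee[-1]\to Rs_*\Gm$ in the derived category of fppf sheaves. The source is in degree $1$, so this morphism factors through $\tau_{\le1}Rs_*\Gm$. In degree $1$, it gives the homomorphism $N^\vee\to\Pic_{X/F}$ that takes a character to the pushout of $Y$ along that character. Over an algebraic closure of $F$, the torsor $Y\to X$ is isomorphic to $B\to A$. So, by the definition of the Weil pairing, this homomorphism is
\[N^\vee\xrightarrow{\,\,j^\vee\,\,}A[m]^\vee\cong A^\vee[m]\subseteq A^\vee=\Pic^0_{X/F},\]
up to a fixed sign. It follows that $\gamma$ comes from a class in $H^2(F,\tau_{\le1}Rs_*\Gm)$ whose image in $H^1(F,\Pic_{X/F})$ is that of $\pm\beta$.

The cohomology sheaves $\Gm$ and $\Pic_{X/F}$ of this truncation are smooth. Its hypercohomology is therefore the Galois hypercohomology of $\tau_{\le1}R\Gamma(X^s,\Gm)$, which is represented by the complex $[F^s(X)^\times\to\Div X^s]$. So $\gamma$ is represented by a $2$-cocycle $f$ of functions and a $1$-cochain $\mathfrak d$ of divisors, where $\operatorname{div}f=\pm d\mathfrak d$ and where $\mathfrak d$ represents $\pm\beta$ in $H^1(G_F,\Pic X^s)$. This says that, up to a fixed sign, the restriction of $\gamma$ to the generic point can be used to compute $(\alpha,\beta)_F$.

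Finally, $\Br X_{F_v}$ injects into the Brauer group of the function field. So $\gamma$ equals the constant class $\gamma_v$ on $X_{F_v}$, and $\gamma(P_v)=\gamma_v$. The result follows from \eqref{eq:BM}.
\end{proof}

Definition \ref{defn:cor} applies to abelian varieties as well as to finite group schemes, and it is natural in both. For $K/F$ purely inseparable of degree $q$, it gives the map induced by the norm $A(K^s)\to A(F^s)$, which is multiplication by $q$. Indeed, the inclusion of $A(F^s)$ in $A(K^s)\cong A^{(q)}(F^s)$ is $\Fr$, and $\Fr\circ\Ver=q$.

\begin{cor}
Take $K/F$ to be any finite extension of global fields, and take $A/F$ to be an abelian variety. Then
\[(\cores\alpha,\beta)_F=(\alpha,\res\beta)_K\quad\text{for all }\alpha\in\Sha(A_K),\ \beta\in\Sha(A^\vee),\]
and
\[(\alpha,\cores\beta)_F=(\res\alpha,\beta)_K\quad\text{for all }\alpha\in\Sha(A),\ \beta\in\Sha(A_K^\vee).\]
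\end{cor}
\begin{proof}
Choose $n$ killing $\alpha$ and $m$ killing $\beta$, and lift both classes to Selmer groups. Restriction and corestriction commute with the maps induced by $A[mn]\subseteq A$, so they preserve the local conditions $\msW_{mn}$. Now apply Corollary \ref{cor:cor} to $E(m,n)$, and use Proposition \ref{prop:compare} over $F$ and over $K$.
\end{proof}

\end{document}
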